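\documentclass[11pt,reqno,a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\def\SO{{\Sigma_{\scriptscriptstyle O}}}
\def\SH{{\Sigma_{\scriptscriptstyle H}}}
\def\m{\mathfrak{m}}
\def\ar{\mathfrak{a}}

\begin{document}
\title[Rigidity of the Penrose inequality with corners]
{A Variational Proof of the Rigidity of the Riemannian Penrose Inequality
for 3-manifolds with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an asymptotically flat $3$-manifold with corners
and a strictly outer minimizing horizon attains equality in the Penrose
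inequality only if it is Schwarzschild. This contains the rigidity theorem of
Shi, Wang and Yu. A first variation shows that near the corner the metric is
an extremal of a nondegenerate first order Lagrangian, and hence is smooth.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns equality in the Penrose inequality for metrics with a
corner along a surface. Throughout, $M$ is a connected oriented $3$-manifold
with one end and nonempty compact boundary $\SH$, and $\Omega$ is a bounded
domain with $\partial\Omega=\SH\cup\SO$, where $\SO$ is a smooth closed surface
in the interior of $M$. Neither surface has to be connected. We begin with the
terminology, which follows \cite{HI,MM,SWY}.

\begin{defn}
A tensor is {\bf piecewise smooth} if it is smooth up to the boundary on each
side of $\SO$. A {\bf metric with corners} is a continuous, piecewise smooth
metric $g=(g_-,g_+)$, where $g_-$ is the part on $\bar\Omega$. We write $R(g)$
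for its scalar curvature away from $\SO$, and
\[
B(g)=2(H_--H_+),
\]
where $H_\pm$ is the mean curvature of $\SO$ for $g_\pm$ and the normal pointing
out of $\Omega$.
\end{defn}

\begin{defn}
Such a metric is {\bf asymptotically flat} if $R(g)$ is integrable and, outside
a compact set, $M$ is the complement of a ball in $\mathbb R^3$ with
$g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ for some $\tau>\frac12$. Its {\bf mass} is
\[
\m(g)=\lim_{r\to\infty}\frac1{16\pi}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\frac{x^j}{r}.
\]
We call $g$ {\bf admissible} if moreover $R(g)\ge0$, $B(g)\ge0$ and $\SH$ is
minimal.
\end{defn}

\begin{defn}
Attach a collar $E_0=\SH\times(-1,0]$ to $M$ behind $\SH$. An {\bf enclosure} is
the reduced boundary $\partial^*E$ of a set $E\supset E_0$ of finite perimeter
with $E\cap M$ bounded. Let $\ar(g)$ be the infimum of the areas of enclosures.
We say that $\SH=\partial^*E_0$ is {\bf outer minimizing} if $|\SH|=\ar(g)$, and
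{\bf strictly} so if $E_0$ is the only minimizer up to null sets.
\end{defn}

These are the competitors of \cite{HI}. The strict condition is used in this
sense in \cite[proof of Proposition 2.2]{SWY}, where it is applied to a limit
current.

The normal exponential maps of $g_-$ and $g_+$ identify a neighbourhood of $\SO$,
disjoint from $\SH$, with $N=\SO\times[-\delta,\delta]$. There
\begin{equation}\label{gauss}
g=ds^2+\gamma,\qquad \gamma=\gamma_{ab}(x,s)\,dx^adx^b,
\end{equation}
with $s<0$ in $\Omega$. As in \cite{Miao1}, we give $M$ the smooth structure in
which this identification is smooth. The change is bi-Lipschitz and is smooth on
each side of $\SO$, so it affects none of the notions above.

We use two known results. Let
$\mathbb X_{\m}=\bigl(\{|x|\ge \m/2\},(1+\m/2|x|)^4\delta_{ij}\bigr)$ be the
Schwarzschild manifold of mass $\m>0$.

\begin{thm}[Bray {\cite[Theorem 1 and \S13]{Bray}}]\label{smooth}
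Let $g$ be a smooth admissible metric and $\Sigma$ the outermost minimal surface
enclosing $\SH$. Then $\m(g)\ge\sqrt{|\Sigma|/16\pi}$. If equality holds, the
exterior of $\Sigma$ is isometric to $\mathbb X_{\m(g)}$.
\end{thm}

\begin{thm}[Miao {\cite[Lemma 4]{Miao2}}, McCormick--Miao
{\cite[Appendix A]{MM}}]\label{approx}
Every admissible metric $g$ is a uniform limit of smooth admissible metrics $g_k$
with $\m(g_k)\to\m(g)$.
\end{thm}

Theorem \ref{smooth} gives $\m(g_k)\ge\sqrt{\ar(g_k)/16\pi}$, and uniform
convergence gives $\ar(g_k)\to\ar(g)$. Therefore
\begin{equation}\label{RPI}
\m(g)\ge\sqrt{\ar(g)/16\pi}\qquad\text{for every admissible }g.
\end{equation}
For outer minimizing $\SH$ this is the Penrose inequality with corners of
\cite{MM}. (In \cite{Bray,MM} one has $R=O(|x|^{-q})$ with $q>3$. The inequality
passes to integrable $R$ by the standard density theorem, see
\cite[Chapter 3]{Lee}. We need the equality case of Theorem \ref{smooth} only
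when $R\equiv0$.)

We shall prove the following.

\begin{thm}\label{main}
Let $g=(g_-,g_+)$ be admissible, with mass $\m$. Suppose that $\SH$ is strictly
outer minimizing and that $\m$ equals its Hawking mass $\sqrt{|\SH|/16\pi}$. Then
$g$ is smooth across $\SO$ and $(M,g)$ is isometric to $\mathbb X_\m$. In
particular:
{\rm(i)} $H_-\equiv H_+$;
{\rm(ii)} $g_-$ is scalar-flat and static;
{\rm(iii)} $(\Omega,g_-)$ embeds isometrically in $\mathbb X_\m$, with $\SH$ going
to the horizon.
\end{thm}

\begin{re}
Shi, Wang and Yu \cite[Theorem 1.2]{SWY} obtained (i) and (ii) under the further
assumption that $\SH$ is strictly stable, and (iii) when $\Omega$ also satisfies a
star-shapedness condition. Neither assumption is needed here.
\end{re}

The statement of Theorem \ref{main} is due to Lu and Miao \cite{LM2}, who proved
it in dimensions up to seven after treating a special case in \cite{LM1}. What we
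offer is a simpler proof. The proof in \cite{SWY} combines an isoperimetric
foliation, inverse mean curvature flow, local scalar curvature deformation and
unique continuation. The proof in \cite{LM2} carries Bray's equality argument over
to singular metrics. It runs the conformal flow on the manifold with corners,
doubles and conformally compactifies, applies the Ricci flow argument of McFeron
and Sz\'ekelyhidi \cite{MS} in the presence of a corner and a point singularity,
removes that point singularity, and improves the regularity of the resulting
isometry. The recent paper \cite{AKM} reproves the inequality with corners and
refers to \cite{LM2} for rigidity.

We show directly that there is no corner, so that Theorem \ref{smooth} applies as
it stands. Besides Theorems \ref{smooth} and \ref{approx}, this takes one linear
elliptic problem and the compactness theorem for sets of finite perimeter. The
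metric $g$ minimizes the deficit in \eqref{RPI}, and the Lagrange multiplier is a
harmonic function $V$ that can be written down in advance. It turns out that $V>0$
and that $\gamma$ is a critical point of $\int_N VR+\int_\SO VB$. With $s$ regarded
as time, this is the action of a nondegenerate first order Lagrangian. The
Weierstrass--Erdmann corner condition then matches the second fundamental forms,
and the Euler--Lagrange equation matches all higher derivatives.

Several of these ideas have a history. The lapse as a multiplier for the mass goes
back to Regge and Teitelboim \cite{RT} and Bartnik \cite{Bartnik}; it is applied to
mass minimizers in \cite{AJ,HL}. For smooth data, the preprint \cite{OAI} studies
equality in the spacetime Penrose inequality by varying the same kind of deficit,
with a conformal term that makes the constraints strict. Our Lemma \ref{area} is an
elementary one-sided case of its formula for the derivative of the least enclosing
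area. The corner condition below is a Riemannian form of Israel's junction
condition \cite{Israel}, and matching of normal derivatives is also used in
\cite[Lemma 4.1]{ST} and \cite{LM2}.

Section 2 bounds the least enclosing area of nearby metrics. Section 3 introduces
the deformations and the function $V$. Section 4 contains the proof of
Theorem \ref{main}. From now on $g$ satisfies the hypotheses of that theorem, and
integrals and operators refer to $g$ unless indicated otherwise.

\section{Least enclosing area near $\SH$}
The horizon need not stay outer minimizing when $g$ is perturbed. In this section
we show that the loss of area is of higher order.

\begin{lm}\label{area}
Let $h$ be a continuous symmetric $2$-tensor with compact support disjoint from
$\SH$, and let $w$ be a continuous function with $w=O_2(|x|^{-3/4})$ at infinity.
Then $g_t=(1+tw)^4(g+th)$ satisfies
\[
\ar(g_t)\ge|\SH|+4t\int_\SH w-o(t)\qquad\text{as }t\downarrow0.
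\]
\end{lm}

\begin{proof}
Beyond a fixed radius, the coordinate spheres have positive mean curvature for all
$g_t$ with $t$ small. By the divergence theorem for their unit normal field,
cutting a set off at such a sphere does not increase its $g_t$-perimeter. So we can
choose enclosures $S_t=\partial^*E_t$, with all $E_t\cap M$ in one compact set, such
that $|S_t|_{g_t}\le\ar(g_t)+t^2$.

Let $\mu_t$ and $\mu_0$ be the $g$-area measures of $S_t$ and $\SH$. Since $\SH$ is
outer minimizing and $|g_t-g|=O(t)$,
\[
|\SH|\le\mu_t(M)\le|\SH|+O(t).
\]
By compactness and lower semicontinuity of perimeter \cite[Chapter 12]{Maggi}, every
sequence $E_{t_i}$ with $t_i\to0$ subconverges in $L^1$ to a set of perimeter at most
$|\SH|$. Strictness forces this set to be $E_0$. Hence
$\liminf\mu_t(O)\ge\mu_0(O)$ for every open set $O$. As the total masses converge,
$\mu_t\to\mu_0$ weakly.

The function $\phi=4w-|h|$ is continuous and equals $4w$ on $\SH$. On every
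$2$-plane, the area element of $g_t$ is at least $1+t\phi-O(t^2)$ times that of $g$.
Thus
\[
|S_t|_{g_t}\ge\mu_t(M)+t\int\phi\,d\mu_t-O(t^2)\ge|\SH|+4t\int_\SH w-o(t).\qedhere
\]
\end{proof}

\section{A first variation inequality for conformal deformations}
In this section we differentiate \eqref{RPI}. A dot denotes $\partial_s$, subscripts
$\pm$ denote limits as $s\to0^\pm$, and $\nu$ is the unit normal of $\SH$ pointing
into $M$. We first record a standard solvability statement.

\begin{lm}\label{linear}
Let $F$ be piecewise smooth with compact support, $J\in C^\infty(\SO)$ and
$c\in\mathbb R$. There is a continuous, piecewise smooth function
$w=O_2(|x|^{-3/4})$ such that
\begin{equation}\label{pde}
-8\Delta w=F\ \text{ off }\SO,\qquad
8(\dot w_--\dot w_+)=J\ \text{ on }\SO,\qquad
\partial_\nu w=c\ \text{ on }\SH.
\end{equation}
\end{lm}

\begin{proof}
The weak form of \eqref{pde} is
\[
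8\int_M\langle\nabla w,\nabla\phi\rangle=\int_MF\phi+\int_\SO J\phi-8c\int_\SH\phi
\]
for all $\phi\in C_c^\infty(M)$, not necessarily zero on $\SH$. By the Sobolev
inequality $\|\phi\|_{L^6}\le C\|\nabla\phi\|_{L^2}$ \cite[Lemma 3.1]{SY} and the
trace inequality, the right side is bounded in the norm $\|\nabla\phi\|_{L^2}$. The
Riesz representation theorem gives a solution $w\in L^6$. It is smooth away from
$\SO$, up to $\SH$.

In $N$, the coefficients and the data have bounded $x$-derivatives of all orders.
Difference quotients in $x$ therefore give $\partial_x^\alpha w\in H^1_{loc}$ across
$\SO$ for every $\alpha$. So the trace of $w$ on $\SO$ is smooth, and boundary
regularity for the Dirichlet problem makes $w$ smooth up to $\SO$ from each side.

Near infinity $w$ is harmonic and in $L^6$, so it tends to zero. As $|x|^{-3/4}$ is
superharmonic there, the maximum principle and the Schauder estimates give the
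stated decay.
\end{proof}

Taking $F=0$, $J=0$, $c=1/(4\m)$ and adding $1$, we obtain a piecewise smooth function
$V$ of class $C^1$ with
\begin{equation}\label{V}
\Delta V=0,\qquad \partial_\nu V=\frac1{4\m}\ \text{ on }\SH,\qquad
V=1+O_2(|x|^{-3/4}).
\end{equation}

Call a smooth symmetric $2$-tensor $h$ \emph{tangential} if it is supported in the
interior of $N$ and $h(\partial_s,\cdot)=0$. Then $g+th$ again has the form
\eqref{gauss}. Given such an $h$, and $F,J$ as in Lemma \ref{linear}, let $w$ solve
\eqref{pde} with $c=0$, and put
\[
u=1+tw,\qquad g_t=u^4(g+th).
\]
For small $t$ this is an asymptotically flat metric with corners, and $\SH$ is
minimal for it because $\partial_\nu u=0$. The conformal change formulas read
\begin{equation}\label{conf}
\begin{aligned}
u^5R(g_t)&=uR(g+th)-8t\Delta_{g+th}w,\\
u^3B(g_t)&=uB(g+th)+tJ.
\end{aligned}
\end{equation}

\begin{pro}\label{key}
If $R(g_t)\ge0$ and $B(g_t)\ge0$ for all small $t>0$, then
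\[
\int_MVF+\int_\SO VJ\ge0.
\]
\end{pro}

\begin{proof}
Since $h$ has compact support, $\m(g_t)=\m+t\m'$, where
\[
\m'=-\frac1{2\pi}\lim_{r\to\infty}\int_{|x|=r}\partial_rw.
\]
The metrics $g_t$ are admissible, so \eqref{RPI} and Lemma \ref{area} give
\[
16\pi(\m+t\m')^2\ge|\SH|+4t\int_\SH w-o(t).
\]
As $16\pi\m^2=|\SH|$, it follows that $16\pi\m'\ge\frac2\m\int_\SH w$. Now apply
Green's formula to $V$ and $w$ on each side of $\SO$. At infinity the terms
$(V-1)\partial_rw$ and $w\,\partial_rV$ are $O(r^{-5/2})$ and contribute nothing.
By \eqref{pde} and \eqref{V} we get
\[
\int_MVF+\int_\SO VJ=16\pi\m'-\frac2\m\int_\SH w\ge0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}
We apply Proposition \ref{key} to three choices of $(h,F,J)$. The first two are
purely conformal.

\begin{thm}\label{flat}
We have $V>0$ in the interior of $M$, $R(g)\equiv0$ and $H_-\equiv H_+$.
\end{thm}

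\begin{proof}
For $h=0$, the right sides of \eqref{conf} are $uR(g)+tF$ and $uB(g)+tJ$.

Take $J=0$ and any $F\ge0$ in $C_c^\infty(M)$. Both expressions are nonnegative, so
$\int VF\ge0$. Hence $V\ge0$. Since $V$ is weakly harmonic across $\SO$ and tends to
$1$, the strong maximum principle \cite[Theorem 8.19]{GT} gives $V>0$ in the interior.

Next take $J=-B(g)$ and $F=-\eta R(g)$, with any $\eta\ge0$ in $C_c^\infty(M)$. The two
expressions become $(u-t\eta)R(g)$ and $(u-t)B(g)$, which are nonnegative for small
$t$. So
\[
\int_MV\eta R(g)+\int_\SO VB(g)\le0,
\]
and both $R(g)$ and $B(g)$ vanish.
\end{proof}

\begin{thm}\label{regular}
The metric $g$ is smooth across $\SO$.
\end{thm}

\begin{proof}
{\bf Step 1.} Keeping $V$ fixed, define for metrics $\tilde g$ of the form
\eqref{gauss}
\[
\mathcal S(\tilde g)=\int_NVR(\tilde g)\,dv_{\tilde g}
+\int_\SO VB(\tilde g)\,d\sigma_{\tilde g}.
\]
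We claim that $\frac d{dt}\big|_{t=0}\mathcal S(g+th)=0$ for every tangential $h$.

Let $R'$ and $B'$ be the derivatives of $R(g+th)$ and $B(g+th)$ at $t=0$. Fix
$\varepsilon>0$ and $\eta\ge0$ in $C_c^\infty(M)$ with $\eta=1$ on $\supp h$, and take
\[
F=\varepsilon\eta-R',\qquad J=\varepsilon-B'.
\]
By \eqref{conf} and Theorem \ref{flat},
\begin{align*}
u^5R(g_t)&=t\varepsilon\eta&&\text{outside }\supp h,\\
u^5R(g_t)&=t\varepsilon+O(t^2)&&\text{on }\supp h,\\
u^3B(g_t)&=t\varepsilon+O(t^2)&&\text{on }\SO.
\end{align*}
The errors are uniform because $g$ and $w$ are smooth up to $\SO$ from each side. So
Proposition \ref{key} applies. Letting $\varepsilon\to0$, and then replacing $h$ by
$-h$, we find
\[
\int_NVR'+\int_\SO VB'=0.
\]
As $R(g)$ and $B(g)$ vanish, this is the claim.

\smallskip
{\bf Step 2.} Let $A=\frac12\dot\gamma$, $H=\tr A$, $R_\gamma$ and $d\sigma$ be the
second fundamental form, mean curvature, scalar curvature and area element of the
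level sets of $s$. Traces and inner products are taken with $\gamma$. Any metric of
the form \eqref{gauss} satisfies
\[
R=R_\gamma-2\dot H-H^2-|A|^2,\qquad \partial_s(d\sigma)=H\,d\sigma.
\]
Integrate $-2V\dot H$ by parts in $s$ on each half of $N$. The terms at $s=0$ add up to
$-\int_\SO VB$ and cancel the second integral in $\mathcal S$. Up to terms at
$s=\pm\delta$, which $h$ does not affect,
\[
\mathcal S=\int_{-\delta}^{\delta}\!\int_\SO
\Bigl(V\bigl(R_\gamma+H^2-|A|^2\bigr)+2\dot VH\Bigr)\,d\sigma\,ds.
\]
Under $\gamma\mapsto\gamma+th$, the first variations of $H$, $|A|^2$ and $d\sigma$ are
\[
\tfrac12\tr\dot h-\langle A,h\rangle,\qquad
\langle A,\dot h\rangle-2\langle A^2,h\rangle,\qquad
\tfrac12(\tr h)\,d\sigma.
\]
On a surface, the first variation of $\int VR_\gamma\,d\sigma$ is
$\int\langle\nabla_\gamma^2V-(\Delta_\gamma V)\gamma,h\rangle\,d\sigma$, and
$HA-A^2=\frac12(H^2-|A|^2)\gamma$. So Step 1 says that
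\[
\int_{-\delta}^{\delta}\!\int_\SO
\bigl(\langle P,\dot h\rangle+\langle Q,h\rangle\bigr)\,d\sigma\,ds=0
\]
for all tangential $h$, where
\begin{align*}
P&=V(H\gamma-A)+\dot V\gamma,\\
Q&=\nabla_\gamma^2V-(\Delta_\gamma V)\gamma-\tfrac12V(H^2-|A|^2)\gamma
+\dot V(H\gamma-2A).
\end{align*}
Integrating by parts in $s$ once more, we obtain the Euler--Lagrange equation and the
corner condition:
\begin{equation}\label{EL}
\partial_s\bigl(P^{ab}\sqrt{\det\gamma}\bigr)=Q^{ab}\sqrt{\det\gamma}
\ \text{ for }s\ne0,\qquad P_-=P_+.
\end{equation}
The quantities $\gamma$, $V$, $\dot V$ and $H$ are continuous across $s=0$, and $V>0$.
Hence $P_-=P_+$ gives $A_-=A_+$.

\smallskip
{\bf Step 3.} We now know that $U=(\gamma,A,V,\dot V)$ is continuous across $s=0$. For
$s\ne0$ we have $\dot\gamma=2A$ and, by \eqref{V},
\[
\ddot V=-H\dot V-\Delta_\gamma V.
\]
Given these, the first equation of \eqref{EL} expresses
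$V\bigl((\tr\dot A)\gamma-\dot A\bigr)$ in terms of $U$ and its $x$-derivatives. This
determines $\dot A$, since $V>0$ and the map $T\mapsto(\tr T)\gamma-T$ is its own
inverse in two dimensions. Thus, in local coordinates,
\[
\dot U=\Phi(U,\partial_xU,\partial_x^2U)
\]
with the same smooth function $\Phi$ on both sides of $\SO$.

Suppose that $(\partial_s^jU)_-=(\partial_s^jU)_+$ for all $j\le k$. The $x$-derivatives
of these quantities then agree as well, and differentiating the system $k$ times in $s$
gives the same equality for $j=k+1$. By induction all one-sided derivatives of $U$ agree
at $s=0$. So $\gamma$ is smooth, and so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{flat} and \ref{regular}, $g$ is smooth and scalar-flat. Let $\Sigma$ be
the outermost minimal surface. Theorem \ref{smooth} and the outer minimizing property
give
\[
16\pi\m^2\ge|\Sigma|\ge|\SH|=16\pi\m^2.
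\]
By strictness $\Sigma=\SH$, and the equality case of Theorem \ref{smooth} shows that
$(M,g)$ is isometric to $\mathbb X_\m$. Restricting this isometry to $\bar\Omega$ gives
(iii). Assertion (ii) follows, because $\mathbb X_\m$ is scalar-flat and static with
potential $(2|x|-\m)/(2|x|+\m)$. Assertion (i) is part of Theorem \ref{flat}.
\end{proof}

\end{document}
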